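\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,a4wide}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Random Continued Fractions with an Arbitrary Coin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compose the Gauss map and the R\'enyi map according to an arbitrary stationary process. We give necessary and sufficient conditions on this process for the existence of an absolutely continuous invariant probability measure, for its density to be of bounded variation, $C^k$ or analytic, and for the quenched Central Limit Theorem. We also construct the natural extension, and show that its planar fibre measures are singular unless the past sequence of maps is eventually periodic.
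\end{abstract}

\maketitle

\section{Introduction}
In 1957 R\'enyi (\cite{Ren57}) found that the backward continued fraction map $T_1x=\frac1{1-x}$ (mod 1) preserves the infinite measure $\frac{dx}{x}$ and no absolutely continuous probability measure, unlike the Gauss map $T_0x=\frac1x$ (mod 1). If a sequence $\omega$ of zeros and ones decides which map is used at each step, one obtains semi-regular continued fractions with signs prescribed by $\omega$. Kalle, Kempton and Verbitskiy (\cite{KKV17}) studied these expansions through the skew product $R(\omega,x)=(\sigma\omega,T_{\omega_1}x)$. Their main theorem concerns independent coin tosses that select $T_0$ with probability $0<p<1$. It gives an absolutely continuous invariant probability measure whose density $h_p$ has bounded variation. They deduced mixing and limit theorems, conjectured that $h_p$ is smooth, and left open the construction of a natural extension.

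Later work on this system has kept the tosses independent. The regularity of $h_p$ and its dependence on $p$ were studied in \cite{BRS20} and \cite{TC21}. Kalle, Matache, Tsujii and Verbitskiy (\cite{KMTV22}) proved that $h_p$ is $C^\infty$ for all $0<p<1$ and extends holomorphically to a half-plane, and pointed out that it is not real-analytic on $[0,1]$. Suzuki and Takahasi (\cite{ST25}) described the invariant measure by random cycles. There is also a general theory of random maps over an ergodic base. It provides invariant densities for maps that expand on average (\cite{Buz00,AFGV21}), and quenched Central Limit Theorems under sufficient conditions on the base or on the size of the observable (\cite{Kif98,DS21,DHL25}).

In this article the coin is any stationary process, with no assumption of independence or mixing. Let $P_m$ be the probability that $m$ given consecutive steps all use $T_1$. We show that these numbers alone decide each of the following properties.
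\begin{itemize}
\item There is an absolutely continuous invariant probability measure if and only if $P_m\to0$. It is then unique (Theorem~\ref{t:exist}).
\item Its density on $[0,1]$ has bounded variation if and only if $\sum P_m/\log m<\infty$. It is $C^k$ if and only if $\sum m^kP_m/\log m<\infty$, and analytic if and only if some $P_m$ vanishes (Theorem~\ref{t:reg}).
\item For an ergodic coin, the quenched Central Limit Theorem holds for all observables of bounded variation if and only if $\sum_{m\le n}P_m=O(\log n)$. It holds for all Lipschitz observables if and only if $\sum P_m/\log^3m<\infty$ (Theorem~\ref{t:clt}).
\end{itemize}
Independent tosses correspond to $P_m=(1-p)^m$. The existence statement is of the kind one expects from \cite{Buz00,AFGV21}. To our knowledge the thresholds are new.

We then construct the natural extension. For many continued fraction maps it is a planar map preserving $(1+xy)^{-2}dx\,dy$ on a set of positive area, see \cite{Nak81,KSS12}. Here we find that the planar measure attached to an individual sequence $\omega$ is absolutely continuous if the past of $\omega$ is eventually periodic, and singular in every other case (Theorem~\ref{t:sing}). So for independent tosses a natural extension of the classical form does not exist. The proof views the algorithm as the greedy search for one word as a subsequence of another, and shows that two such searches can be made to merge. The matrix identities involved are related to the insertions and singularisations of \cite{DK00}.

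The article is organised in the following way. Section 2 sets up the notation and proves loss of memory along every sequence. Section 3 treats existence and regularity of the density, Section 4 the Central Limit Theorem, and Section 5 the natural extension. We close with examples and some open problems.

\section{The random map}

\subsection{Definition of the map}
Let $\Omega=\{0,1\}^{\mathbb Z}$, let $\sigma$ be the left shift and let $R(\omega,x)=(\sigma\omega,T_{\omega_1}x)$ on $\Omega\times[0,1]$. Rational $x$ are ignored throughout. Write $\lambda$ for Lebesgue measure, $\LL_i$ for the transfer operator of $T_i$ with respect to $\lambda$, and
\[T_\omega^n=T_{\omega_n}\circ\dots\circ T_{\omega_1},\qquad \LL_\omega^n=\LL_{\omega_n}\cdots\LL_{\omega_1}.\]
Step $j$ leads from time $j-1$ to time $j$. It is a Gauss step if $\omega_j=0$ and a R\'enyi step otherwise. Let $z_n=z_n(\omega)$ be the number of zeros among $\omega_1,\dots,\omega_n$. Let $\Omega^*$ be the set of sequences with infinitely many zeros in both directions, and on it put $r(\omega)=\min\{j\ge0:\omega_{-j}=0\}$.

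A {\bf coin} is a $\sigma$-invariant Borel probability measure $\PP$ on $\Omega$. Put $P_0=1$ and
\[P_m=\PP(\omega_1=\dots=\omega_m=1).\]
The limit of $P_m$ is the mass of the constant sequence $1$. If it is zero, then $\PP(\Omega^*)=1$ and $\PP(r\ge m)=P_m$.

We write $\bigvee_Zf$ for the essential variation of $f$ on an interval $Z$, omit $Z$ if it is $[0,1]$, and set $\|f\|_{BV}=\|f\|_1+\bigvee f$. Unless stated otherwise, $c$ and $C$ are positive absolute constants, and $\asymp$ means that a ratio lies between two such constants.

\subsection{Branches and their transposes}
Matrices act as M\"obius maps, and $M^*$ is the transpose of $M$. Let
\[A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\]
The inverse branches of $T_i$ are $\gamma_{i,k}=BJ^{1-i}A^{k-1}$, $k\ge1$. Explicitly,
\[\gamma_{0,k}x=\frac1{k+x},\quad \gamma_{1,k}x=\frac{k-1+x}{k+x},\quad \gamma_{0,k}^*y=\frac1{k+y},\quad\gamma_{1,k}^*y=\frac{y+1}{(k-1)y+k}.\]
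Given $\omega$ and $n<n'$, let $\BB_n^{n'}$ be the set of products $M=\gamma_{\omega_{n+1},k_{n+1}}\cdots\gamma_{\omega_{n'},k_{n'}}$. We call $M$ a {\bf branch}, the $k_j$ its digits and $M[0,1]$ its {\bf cylinder}. The cylinders tile $[0,1]$, so different digit strings give different matrices.

For $y\ge0$ consider the probability density
\[e_y(x)=\frac{1+y}{(1+xy)^2},\qquad x\in[0,1].\]
For a branch $M=\left(\begin{smallmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{smallmatrix}\right)$, substitution gives
\begin{equation}\label{q:kernel}
e_y(Mx)\,|M'(x)|=p_M(y)\,e_{M^*y}(x),
\end{equation}
where
\begin{equation}\label{q:pM}
p_M(y)=\frac{(1+y)|(M^*)'(y)|}{1+M^*y}=\frac{1+y}{(\mathsf by+\mathsf d)((\mathsf a+\mathsf b)y+\mathsf c+\mathsf d)}=\int_{M[0,1]}e_y\,d\lambda .
\end{equation}
These are the familiar identities from the metric theory of continued fractions (\cite{IK02}). They imply $\sum_{M\in\BB_n^{n'}}p_M=1$ and $p_{M_1M_2}(y)=p_{M_1}(y)p_{M_2}(M_1^*y)$. For a finite measure $\nu$ on $[0,\infty)$, let $Q_i\nu$ be the sum over $k$ of the images of $p_{\gamma_{i,k}}\nu$ under $\gamma_{i,k}^*$. Then
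\begin{equation}\label{q:Q}
\LL_i\int e_y\,d\nu(y)=\int e_y\,d(Q_i\nu)(y).
\end{equation}
Note that $\gamma_{0,k}^*y\le1$ and $\gamma_{1,k}^*y\le y+1$.

\begin{lemma}\label{l:contract}
Let $M$ be a branch with $z$ Gauss steps. Then $(1+x)|M'(x)|\le2^{-z}(1+Mx)$ on $[0,1]$. Moreover $|M'|\le2^{1-z}$ on $[0,1]$ and $|(M^*)'|\le2^{1-z}$ on $[0,\infty)$. If the last step is a Gauss step, then $|M'|=\lambda(M[0,1])\,e_y$ for some $y\in[0,1]$.
\end{lemma}

\begin{proof}
The quotient $(1+x)|M'(x)|/(1+Mx)$ is multiplicative under composition. For $\gamma_{0,k}$ it is $\frac{1+x}{(k+x)(k+x+1)}\le\frac12$, and for $\gamma_{1,k}$ it is $\frac{1+x}{(k+x)(2k+2x-1)}\le1$. Further, $|(M^*)'|\le\mathsf d^{-2}=|M'(0)|$. The last claim is \eqref{q:kernel} with $y=0$.
\end{proof}

\subsection{Loss of memory}
A {\bf block} of length $m$ consists of $m-1$ R\'enyi steps followed by a Gauss step. Write $U_m=T_0\circ T_1^{m-1}$ for its map, $\UU_m$ for the transfer operator of $U_m$, and $\ZZ_m$ for its set of cylinders. We use a coupling argument in the style of \cite{KKM19}. The point is that no constant depends on $m$.

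Let $\CC_a$ be the convex set of positive $C^1$ probability densities on $[0,1]$ with $|f'(x)|\le af(x)/(1+x)$. Its elements satisfy $2^{-a}\le f\le2^a$, and $e_y\in\CC_2$ for $y\le1$. Fix $\varepsilon=\frac1{192}$.

\begin{lemma}\label{l:cone}
If $f\in\CC_5$, then $\tilde f=(f-\varepsilon)/(1-\varepsilon)\in\CC_6$. If $g\in\CC_6$ and the branch $M$ ends with a Gauss step, then the conditional density $g_M=(g\circ M)|M'|/\int_{M[0,1]}g\,d\lambda$ lies in $\CC_5$.
\end{lemma}

\begin{proof}
The first claim follows from $\varepsilon\le f/6$. By Lemma~\ref{l:contract}, the logarithmic derivatives of $g\circ M$ and $|M'|$ are at most $3/(1+x)$ and $2/(1+x)$ in modulus.
\end{proof}

\begin{prop}\label{p:memory}
There is an absolute constant $\theta<1$ with the following property. If $n\ge1$, $\omega_n=0$ and $\int f\,d\lambda=0$, then $\|\LL_\omega^nf\|_{BV}\le C\theta^{z_n}\|f\|_{BV}$.
\end{prop}

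\begin{proof}
The operator $\LL_\omega^n$ is a product of $z=z_n$ operators $\UU_m$. For $f,g\in\CC_5$ we have $\UU_m(f-g)=(1-\varepsilon)(\UU_m\tilde f-\UU_m\tilde g)$, and both functions on the right lie in $\CC_5$ by Lemma~\ref{l:cone} and convexity. Hence
\begin{equation}\label{q:couple}
\|\LL_\omega^n(f-g)\|_{BV}\le C(1-\varepsilon)^z\qquad(f,g\in\CC_5).
\end{equation}
For any $f$, the last claim of Lemma~\ref{l:contract} bounds the norm of $(f\circ M)|M'|$ by $C\lambda(Z)(\sup_Z|f|+\bigvee_Zf)$, where $Z=M[0,1]$. Summing over the cylinders of $T_\omega^n$,
\begin{equation}\label{q:LY}
\|\LL_\omega^nf\|_{BV}\le C\Big(\|f\|_1+\sum_Z\lambda(Z)\bigvee_Zf\Big).
\end{equation}
Now suppose $\int f\,d\lambda=0$. Let $j$ be the time of Gauss step number $\lceil z/2\rceil$, and let $\hat f$ be the average of $f$ over the cylinders of $T_\omega^j$. These have length at most $2^{1-z/2}$, so two applications of \eqref{q:LY} give $\|\LL_\omega^n(f-\hat f)\|_{BV}\le C2^{-z/2}\bigvee f$. On the other hand,
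\[\LL_\omega^j\hat f=\sum_{M\in\BB_0^j}\Big(\int_{M[0,1]}f\,d\lambda\Big)(e_{M^*0}-1),\]
and \eqref{q:couple} applies to the remaining $\lfloor z/2\rfloor$ blocks.
\end{proof}

\section{Invariant densities}

\subsection{Existence}
We first attach a density to each individual sequence.

\begin{prop}\label{p:fibre}
For each $\omega\in\Omega^*$ there is a probability measure $\nu_\omega$ on $[0,r(\omega)+1]$, depending measurably on $(\omega_j)_{j\le0}$ only, with $Q_{\omega_1}\nu_\omega=\nu_{\sigma\omega}$. The densities $h_\omega=\int e_y\,d\nu_\omega(y)$ satisfy $\LL_{\omega_1}h_\omega=h_{\sigma\omega}$ and
\begin{equation}\label{q:GK}
\Big\|\LL_\omega^nf-h_{\sigma^n\omega}\int f\,d\lambda\Big\|_1\le C\theta^{z_n(\omega)}\|f\|_{BV}.
\end{equation}
\end{prop}

\begin{proof}
The measures $\nu^{(n)}=Q_{\omega_0}\cdots Q_{\omega_{-n+1}}\delta_0$ are carried by $[0,r(\omega)+1]$, and $\int e_y\,d\nu^{(n)}=\LL^n_{\sigma^{-n}\omega}1$. If $\omega_{-j}=0$ and $n>j$, this function is the image of an element of $\CC_2$ under $\LL^j_{\sigma^{-j}\omega}$. By \eqref{q:couple}, and since $\LL_1$ does not increase the $L^1$ norm, these functions converge in $L^1$.

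A compactly supported measure $\nu$ is determined by $\int e_y\,d\nu$, because the Taylor coefficients at $0$ give the moments of $(1+y)\nu$. So $\nu^{(n)}$ has a weak limit $\nu_\omega$, and $h_\omega=\lim\LL^n_{\sigma^{-n}\omega}1$. This gives $\LL_{\omega_1}h_\omega=h_{\sigma\omega}$, and then $Q_{\omega_1}\nu_\omega=\nu_{\sigma\omega}$ by \eqref{q:Q}. For \eqref{q:GK}, use \eqref{q:LY} up to the first Gauss step, at which time the density $h_{\sigma^j\omega}$ lies in $\CC_2$. Then use Proposition~\ref{p:memory} up to the last Gauss step.
\end{proof}

Write $\mu_\omega=h_\omega\lambda$.

\begin{theorem}\label{t:exist}
Let $\PP$ be a coin. The map $R$ has an invariant probability measure that projects to $\PP$ and is absolutely continuous with respect to $\PP\otimes\lambda$ if and only if $P_m\to0$. In that case the measure is unique and equals $d\mu=h_\omega(x)\,dx\,d\PP(\omega)$. It is ergodic if and only if $\PP$ is ergodic, and mixing if and only if $\PP$ is mixing.
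\end{theorem}

\begin{proof}
If $P_m\not\to0$, the fibre over the constant sequence $1$ would carry a non-zero finite absolutely continuous $T_1$-invariant measure, and there is none. If $P_m\to0$, then $\mu$ is invariant by Proposition~\ref{p:fibre}. By approximation, the left side of \eqref{q:GK} tends to $0$ for every $f\in L^1$. Let $F\in L^1(\PP\otimes\lambda)$, let $G$ be bounded, and put $\bar F(\omega)=\int F(\omega,\cdot)\,d\lambda$ and $\bar G(\omega)=\int G(\omega,\cdot)\,d\mu_\omega$. Dominated convergence gives
\[\int F\cdot G\circ R^n\,d(\PP\otimes\lambda)-\int\bar F\cdot\bar G\circ\sigma^n\,d\PP\longrightarrow0.\]
If $F$ is an invariant density with $\bar F=1$, this says $\int FG\,d(\PP\otimes\lambda)=\int G\,d\mu$, which is uniqueness. The same limit transfers ergodicity and mixing from $\PP$ to $\mu$. The converses hold because $\sigma$ is a factor of $R$.
\end{proof}

Taking $F$ and $G$ that depend only on $x$ and $(\omega_j)_{j\ge1}$ proves the same theorem over the one-sided shift, with the projection of $\mu$ as invariant measure. In both settings the distribution of $x$ has density
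\[h=\int h_\omega\,d\PP(\omega).\]
For independent tosses $h$ is the function $h_p$ of \cite{KKV17}.

\subsection{Properties of the invariant density}
The size of $h_\omega$ is governed by the last run of R\'enyi steps. The following estimate uses a monotonicity argument of the type found in \cite{Tha00,KS12}.

\begin{lemma}\label{l:renyi}
Uniformly in $m\ge0$ and $x\in[0,1]$,
\[\LL_1^m1(x)\asymp\frac1{\log(m+2)}\cdot\frac{m+1}{1+(m+1)x}.\]
\end{lemma}

\begin{proof}
Put $f_m=\LL_1^m1$, $g_m(x)=xf_m(x)$ and $b_m=f_m(1)$. For $x>0$,
\[g_{m+1}(x)=\sum_{k\ge1}\frac{x}{(k-1+x)(k+x)}\,g_m(\gamma_{1,k}x).\]
The weights sum to $1$, and those with $k\ge K$ sum to $x/(K-1+x)$, which is non-decreasing in $x$. The points $\gamma_{1,k}x$ increase with $k$ and with $x$. So by induction each $g_m$ is non-decreasing, and $b_m=\sup g_m$ is non-increasing in $m$.

By \eqref{q:Q}, $f_m$ is an average of densities $e_y$ with $y\le m$. Hence $f_m$ is non-increasing and $f_m(0)\le4f_m(\frac1{m+1})$. Therefore $f_m(x)\le b_m\min\{1/x,4(m+1)\}$.

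For $j\le m$ we have $g_j(\frac12)\ge b_j/2\ge b_m/2$, and so
\[g_{j+1}(x)\ge\frac1{1+x}\,g_j\Big(\frac x{1+x}\Big)+\frac x{1+x}\cdot\frac{b_m}2 .\]
Induction on $j$ gives $g_j(x)\ge\frac{b_m}2\cdot\frac{jx}{1+jx}$ for $j\le m$. The two bounds show that $f_m(x)\asymp b_m(m+1)/(1+(m+1)x)$, the case $m=0$ being trivial. Integration over $[0,1]$ gives $b_m\asymp1/\log(m+2)$.
\end{proof}

\begin{theorem}\label{t:reg}
Let $\PP$ be a coin with $P_m\to0$. Then $h$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$, and on $(0,1]$ it is non-increasing and satisfies
\[h(x)\asymp\sum_{m\ge0}\frac{P_m-P_{m+1}}{\log(m+2)}\cdot\frac{m+1}{1+(m+1)x}.\]
In particular $h$ is bounded away from $0$. On $[0,1]$ the function $h$ is
\begin{itemize}
\item[(i)] of bounded variation if and only if $\sum_{m\ge2}P_m/\log m<\infty$;
\item[(ii)] of class $C^k$, $k\ge0$, if and only if $\sum_{m\ge2}m^kP_m/\log m<\infty$;
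\item[(iii)] real-analytic if and only if $P_m=0$ for some $m$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $h=\int e_y\,d\nu$ with $\nu=\int\nu_\omega\,d\PP$. On compact subsets of $\mathbb C\setminus(-\infty,0]$ the functions $e_y$ are bounded uniformly in $y$, which gives the extension. With $r=r(\omega)$ we have $h_\omega=\LL_1^rh_{\sigma^{-r}\omega}$ and $h_{\sigma^{-r}\omega}\in\CC_2$. So $h_\omega\asymp\LL_1^r1$, and Lemma~\ref{l:renyi} gives the estimate for $h$.

As $x\downarrow0$, the function $(-1)^kh^{(k)}(x)/(k+1)!=\int(1+y)y^k(1+xy)^{-k-2}d\nu$ increases to $I_k=\int(1+y)y^k\,d\nu$. Hence $h$ is $C^k$ exactly when $I_k<\infty$, and of bounded variation exactly when $I_0<\infty$. We claim that for a small absolute constant $\delta$,
\begin{equation}\label{q:moments}
\tfrac12\delta^k(r+1)^kh_\omega(0)\le\int(1+y)y^k\,d\nu_\omega\le(r+1)^kh_\omega(0),
\end{equation}
where the lower bound is asserted for $r+1\ge1/\delta$. The upper bound holds since $y\le r+1$ and $h_\omega(0)=\int(1+y)\,d\nu_\omega$. For the lower bound put $x=1/(\delta(r+1))$. By Lemma~\ref{l:renyi},
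\[\int_{y\le\delta(r+1)}(1+y)\,d\nu_\omega\le4h_\omega(x)\le C\delta\,h_\omega(0)\le\tfrac12h_\omega(0),\]
and the claim follows. Since $h_\omega(0)\asymp(r+1)/\log(r+2)$, we see that $I_k<\infty$ if and only if $(r+1)^{k+1}/\log(r+2)$ is $\PP$-integrable. As $\PP(r\ge m)=P_m$, this proves (i) and (ii).

If $P_m=0$, then $\nu$ has compact support and $h$ is analytic at $0$. If all $P_m$ are positive, \eqref{q:moments} gives $I_k^{1/k}\to\infty$, so $h$ has no convergent Taylor series at $0$.
\end{proof}

\section{The Central Limit Theorem}
In this section $\PP$ is ergodic and $P_m\to0$. For a real function $\phi$ of bounded variation put $S_n=\sum_{j<n}\phi\circ T_\omega^j$. We say that $\phi$ {\bf satisfies the CLT} if there is an $s\ge0$ such that, for a.e.\ $\omega$, the law of $(S_n-\int S_n\,d\lambda)/\sqrt n$ under $\lambda$ converges to $\mathcal N(0,s^2)$. We call $\phi$ {\bf superdiffusive} if, for a.e.\ $\omega$ and every $K$,
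\[\sup_{v\in\mathbb R}\lambda\big(|S_n-v|\le K\sqrt n\big)\longrightarrow0.\]
In that case no choice of centring produces a limit law on the scale $\sqrt n$.

\subsection{Sums along a run}
Put $\Phi_m=\sum_{j<m}\phi\circ T_1^j$ and $V_m(\phi)=\Var_\lambda\Phi_m$. In the next two lemmas, expectations $E$, variances and norms refer to the Gauss measure. Variances under this measure and under $\lambda$ are comparable.

Let $a_1,a_2,\dots$ be the regular continued fraction digits of $x$. The first $a_1$ points of the $T_1$-orbit of $x$ are $1/(j+T_0x)$ for $j=a_1,\dots,1$, and the next point is $T_0^2x$. So the first $m$ points of the orbit meet exactly
\[N=N_m=\min\{n:a_1+a_3+\dots+a_{2n-1}\ge m\}\]
of these increasing excursions. This is a stopping time for $\FF_n=\sigma(a_1,\dots,a_{2n})$, and $1\le N\le m$. By Lemma~\ref{l:cone}, the conditional density of $T_0^jx$ given $\FF_n$ lies in $\CC_5$ for $j\ge2n$.

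\begin{lemma}\label{l:wald}
Let $0<t<1$ and $\phi=1_{(t,1]}$. Then
\[\|\Phi_m-N\log_2(1/t)\|_2^2\le CEN/t\qquad\text{and}\qquad\|\Phi_m-m\|_2^2\le Cm^2t\,EN.\]
\end{lemma}

\begin{proof}
Let $f(x)=\sum_{j=1}^{a_1}\phi(1/(j+T_0x))$ and $f_i=f\circ T_0^{2i-2}$. Then $0\le f\le\min\{a_1,1/t\}$, so $\|f\|_2^2\le C/t$. Interchanging the sums over $a_1$ and $j$, we find
\[b:=Ef=\frac1{\log2}\sum_{j\ge1}\int_0^1\phi\Big(\frac1{j+w}\Big)\frac{dw}{j+w}=\log_2(1/t).\]
The event $\{N\ge i\}$ lies in $\FF_{i-1}$. We have $|\Phi_m-\sum_{i\le N}f_i|\le f_N$ and $Ef_N^2\le\sum_iE(1_{N\ge i}f_i^2)\le CEN/t$. So it is enough to estimate $\sum_{i\le N}(f_i-b)$. Write
\[f_i-b=\big(E(f_i|\FF_{i-1})-b\big)+\sum_{k\ge0}\Delta_{i,k},\qquad\Delta_{i,k}=E(f_i|\FF_{i+k})-E(f_i|\FF_{i+k-1}).\]
First, $E(\Delta_{i,0}^2|\FF_{i-1})\le C/t$. For fixed $a_1$, the function $f$ has at most one jump, of size $1$, at the point where $T_0x$ is the fractional part of $1/t$. So for $k\ge1$ the difference $f_i-E(f_i|\FF_{i+k-1})$ is at most $1$ in modulus, and vanishes unless $T_0^{2i-1}x$ lies in one fixed cylinder of order $2k-1$. Hence $E(\Delta_{i,k}^2|\FF_{i-1})\le C4^{-k}$. For fixed $k$ the variables $1_{N\ge i}\Delta_{i,k}$ are orthogonal, and therefore
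\[\sum_{k\ge0}\Big\|\sum_{i\le N}\Delta_{i,k}\Big\|_2\le C\sqrt{EN/t}.\]
Next, $H_n=\sum_{i>n}(E(f_i|\FF_n)-b)$ is bounded by $C\|f\|_1\le C/\sqrt t$, by \eqref{q:couple}. Moreover,
\[\sum_{i\le N}\big(E(f_i|\FF_{i-1})-b\big)=H_0-H_N+\sum_{i\le N}\big(H_i-E(H_i|\FF_{i-1})\big).\]
By orthogonality this too has norm at most $C\sqrt{EN/t}$, which proves the first inequality.

Finally, $0\le m-\Phi_m\le m$, and $m-\Phi_m$ vanishes unless $T_0^{2i-2}x\le t$ for some $i\le N$. That event has probability at most $Ct\,EN$.
\end{proof}

\begin{lemma}\label{l:N}
For large $m$ we have $EN_m\asymp m/\log m$ and $\Var N_m\asymp m^2/\log^3m$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:wald} with $t=1/m$ gives $\|N\log_2m-m\|_2\le C\sqrt{m\,EN}$. This implies first that $EN\le Cm/\log m$, and then that $\|N-m/\log_2m\|_2^2\le Cm^2/\log^3m$. So $EN\sim m/\log_2m$, and the upper bound for the variance holds.

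Let $n=\lfloor m/(2\log_2m)\rfloor$. Given $\FF_{i-1}$, the event $a_{2i-1}\ge m$ has probability at least $c/m$. So the event $N\le n$ has probability at least $1-(1-c/m)^n\asymp1/\log m$. On it $EN-N\ge m/(4\log_2m)$, which gives the lower bound.
\end{proof}

For $\tau>1$ define
\[v(m,\tau)=\frac{m^3}{\tau\log(2m)}\quad\text{if }m\le\tau,\qquad v(m,\tau)=\frac{m^2\log^2(2\tau)}{\log^3(2m)}\quad\text{if }m\ge\tau.\]
Up to a constant factor this is increasing in $m$. We apply Lemma~\ref{l:N} together with the second inequality of Lemma~\ref{l:wald} when $m\le\tau$, and with the first when $m\ge\tau$. In the latter range the error $\tau m/\log(2m)$ is at most $Cv(m,\tau)$, and it is $o(v(m,\tau))$ if $m\ge\tau^2\to\infty$. Thus there is a $\tau_0\ge2$ such that
\begin{align}
\max_{j\le m}V_j(1_{(1/\tau,1]})&\le Cv(m,\tau)&&\text{for all }m\text{ and }\tau,\label{q:upper}\\
V_m(1_{(1/\tau,1]})&\ge c\,v(m,\tau)&&\text{for }\tau\ge\tau_0,\ m\ge\tau^2.\label{q:lower}
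\end{align}

We also need to know that $\Phi_m$ is nearly constant on the cylinders of a block.

\begin{lemma}\label{l:var}
We have $\sum_{Z\in\ZZ_m}\lambda(Z)(\bigvee_Z\Phi_m)^2\le2m(\bigvee\phi)^2$.
\end{lemma}

\begin{proof}
Assume $\bigvee\phi=1$. The right column of $\gamma_{0,k}$ is $(1,k)$, and left multiplication by $\gamma_{1,k}$ changes a column $(\mathsf b,\mathsf d)$ to $(\mathsf b+(k-1)\mathsf d,\mathsf b+k\mathsf d)$. So a branch of $U_\ell$ has $\mathsf b\ge1$ and $\mathsf d\ge\ell$. By \eqref{q:pM}, $\int_Ze_y\,d\lambda\le1/\ell$ for all $Z\in\ZZ_\ell$ and $y\ge0$.

For $0\le j<m$, let $\xi_j(x)\le1$ be the variation of $\phi$ on the element of $\ZZ_{m-j}$ that contains $T_1^jx$. Since $\LL_1^j1$ is an average of densities $e_y$, we get $\int\xi_j\,d\lambda\le1/(m-j)$. The sum in the lemma is at most
\[\int\Big(\sum_{j<m}\xi_j\Big)^2d\lambda\le2\sum_{j<m}(m-j)\int\xi_j\,d\lambda\le2m.\qedhere\]
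\end{proof}

\subsection{Sums over blocks}
Let $q=\PP(\omega_0=0)>0$ and $\PP_0=\PP(\,\cdot\,|\,\omega_0=0)$, with expectation $\EE_0$. For $\omega_0=0$, list the positions of the zeros as $\dots<n_0=0<n_1<\cdots$. The block lengths $m_i=n_i-n_{i-1}$ are stationary and ergodic under $\PP_0$, with mean $1/q$. Under $\mu_\omega$ the point $X_i=T_\omega^{n_i}x$ has density $h_i:=h_{\sigma^{n_i}\omega}\in\CC_2$.

We use two classical results. The first is McLeish's theorem (\cite[Theorem 3.2]{HH80}): if a martingale difference array satisfies $E\max_i\xi_{n,i}^2\to0$ and $\sum_i\xi_{n,i}^2\to s^2$ in probability, with $s$ constant, then $\sum_i\xi_{n,i}$ converges in law to $\mathcal N(0,s^2)$. The second is Esseen's inequality (\cite{Ess68}): for independent $\xi_i$ with independent copies $\xi_i'$, and $L>0$,
\begin{equation}\label{q:esseen}
\sup_v\operatorname{Prob}\Big(\Big|\sum_i\xi_i-v\Big|\le L\Big)\le C\Big(\sum_iE\min\{(\xi_i-\xi_i')^2/L^2,1\}\Big)^{-1/2}.
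\end{equation}
The next lemma is Gordin's martingale method, applied after inducing as in \cite{Kif98}.

\begin{lemma}\label{l:gordin}
Let $F_m$, $m\ge1$, be bounded functions on $[0,1]$, put
\[w_m^2=\Var_\lambda F_m+\sum_{Z\in\ZZ_m}\lambda(Z)\Big(\bigvee_ZF_m\Big)^2,\]
and suppose $\EE_0w_{m_1}^2<\infty$. There is an $s\ge0$ such that, for $\PP_0$-a.e.\ $\omega$, the centred sums $j^{-1/2}\sum_{i=1}^jF_{m_i}(X_{i-1})$ converge in law under $\mu_\omega$ to $\mathcal N(0,s^2)$. If $s=0$, then for a.e.\ $\omega$ there are functions $G_i$ of bounded variation such that each $F_{m_i}+G_{i-1}-G_i\circ U_{m_i}$ is a.e.\ constant.
\end{lemma}

\begin{proof}
Put $\bar F_i=F_{m_i}-\int F_{m_i}h_{i-1}\,d\lambda$. By \eqref{q:LY}, $\|\UU_{m_i}(\bar F_ih_{i-1})\|_{BV}\le Cw_{m_i}$. Define
\[G_j=\frac1{h_j}\sum_{i\le j}\UU_{m_j}\cdots\UU_{m_i}(\bar F_ih_{i-1}),\qquad D_j=\bar F_j+G_{j-1}-G_j\circ U_{m_j},\]
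where $i$ runs over all integers up to $j$. Proposition~\ref{p:memory} gives $\|G_j\|_{BV}\le C\sum_{i\le j}\theta^{j-i}w_{m_i}$. These norms are stationary and square integrable, so they are $o(\sqrt j)$ almost surely. Since
\[\sum_{i=1}^j\bar F_i(X_{i-1})=\sum_{i=1}^jD_i(X_{i-1})+G_j(X_j)-G_0(X_0),\]
it suffices to treat the sum of the $D_i$.

We have $\UU_{m_i}(D_ih_{i-1})=0$, that is, $E_{\mu_\omega}(D_i(X_{i-1})|X_i)=0$. So, read backwards, the terms are martingale differences under $\mu_\omega$. Under $\mu(\,\cdot\,|\,\omega_0=0)$ they are square integrable, stationary and, by Theorem~\ref{t:exist}, ergodic. Let $s^2$ be their second moment. Birkhoff's theorem gives $\frac1j\sum_{i\le j}D_i(X_{i-1})^2\to s^2$ almost surely. Applied under $\PP_0$ to the functions $\int_{|D_1|>L}D_1^2\,d\mu_\omega$ with $L\to\infty$, it also gives $\frac1jE_{\mu_\omega}\max_{i\le j}D_i(X_{i-1})^2\to0$. McLeish's theorem now applies. If $s=0$, then all $D_i$ vanish a.e.
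\end{proof}

\begin{prop}\label{p:criterion}
Let $\phi$ have bounded variation.
\begin{itemize}
\item[(i)] If $\EE_0\max_{j\le m_1}V_j(\phi)<\infty$, then $\phi$ satisfies the CLT, and $s>0$ unless $\phi$ is a.e.\ constant.
\item[(ii)] If $\EE_0V_{m_1}(\phi)=\infty$, then $\phi$ is superdiffusive.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{q:GK}, the laws of $S_n-S_j$ under $\lambda$ and under $\mu_\omega$ differ by at most $C\theta^{z_j}$ in total variation. The two means of $S_n$ differ by at most $C\|\phi\|_\infty\sum_j\theta^{z_j}$, which is finite almost surely. So we may work under $\mu_\omega$. After discarding the steps up to the first Gauss step we may also replace $\PP$ by $\PP_0$. For $n_j\le n<n_{j+1}$ we have $j/n\to q$ and
\begin{equation}\label{q:blocks}
S_n=\sum_{i=1}^j\Phi_{m_i}(X_{i-1})+\Phi_{n-n_j}(X_j).
\end{equation}

(i) Lemmas~\ref{l:var} and \ref{l:gordin} apply to the sum. The last term has variance at most $C\max_{i\le m_{j+1}}V_i(\phi)$, which is $o(j)$ almost surely. This proves the CLT.

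Suppose $s=0$. A function $\psi\circ T_i$ has the same variation on each of infinitely many intervals, so it has bounded variation only if $\psi$ is a.e.\ constant. The last claim of Lemma~\ref{l:gordin} gives $\phi+G_0=\psi\circ T_{\omega_1}$, where, up to a constant, $\psi=G_1$ if $m_1=1$ and $\psi=G_1\circ U_{m_1-1}-\Phi_{m_1-1}$ otherwise. So $\psi$ and $\phi+G_0$ are constant, and in the same way $\phi+G_1$ is constant. If $m_1=1$, it follows that $\phi$ is constant. If $m_1\ge2$, constancy of $\psi$ shows that $\phi$ has the form $\psi_1\circ T_{\omega_2}$, and again $\phi$ is constant.

(ii) Let $\hat\Phi_m$ be the average of $\Phi_m$ over the elements of $\ZZ_m$. By Lemma~\ref{l:var}, $\EE_0\Var_\lambda\hat\Phi_{m_1}=\infty$, and Lemma~\ref{l:gordin} applies to $F_m=\Phi_m-\hat\Phi_m$. The centred contribution of these differences to \eqref{q:blocks} is therefore tight on the scale $\sqrt j$. So it is enough to prove the claim for
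\[\hat S_n=\sum_{i=1}^j\hat\Phi_{m_i}(Z_i)+\Phi_{n-n_j}(X_j),\]
where $Z_i\in\ZZ_{m_i}$ is the cylinder containing $X_{i-1}$.

We generate $(Z_1,\dots,Z_j,X_j)$ by a regeneration scheme, in the spirit of \cite{Lal86}. Take independent marks $\eta_0,\dots,\eta_j\in\{0,1\}$, each equal to $1$ with probability $\varepsilon$, and start with $f_0=h_0$. Given $f_i\in\CC_5$, put $g_i=1$ if $\eta_i=1$ and $g_i=\tilde f_i$ otherwise. For $i<j$, choose $Z_{i+1}=M[0,1]$ with probability $\int_{Z_{i+1}}g_i\,d\lambda$ and put $f_{i+1}=(g_i)_M$, which lies in $\CC_5$ by Lemma~\ref{l:cone}. Finally choose $X_j$ with density $g_j$. Since $f_i=\varepsilon+(1-\varepsilon)\tilde f_i$, the result has the correct joint law.

Condition on the marks and let $I=\{1\le i\le j:\eta_{i-1}=\eta_i=1\}$. The cylinders $Z_i$, $i\in I$, are chosen according to $\lambda$, independently of each other, of the remaining cylinders and of $X_j$. So \eqref{q:esseen}, applied to these terms with $L=K\sqrt j$, bounds the conditional probability of $|\hat S_n-v|\le K\sqrt j$. For $\Lambda>0$ put
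\[\psi_\Lambda(m)=\iint\min\{(\hat\Phi_m(x)-\hat\Phi_m(x'))^2,\Lambda\}\,dx\,dx'.\]
For large $j$ the sum in \eqref{q:esseen} is at least $(K^2j)^{-1}\sum_{i\in I}\psi_\Lambda(m_i)$. For a.e.\ $\omega$, Birkhoff's theorem and Chebyshev's inequality show that this tends in probability to $\varepsilon^2K^{-2}\EE_0\psi_\Lambda(m_1)$. The limit tends to infinity with $\Lambda$, and (ii) follows.
\end{proof}

\subsection{The thresholds}

\begin{theorem}\label{t:clt}
Let $\PP$ be an ergodic coin with $P_m\to0$.
\begin{itemize}
\item[(i)] If $\sum_{m\le n}P_m=O(\log n)$, then every function of bounded variation satisfies the CLT. Otherwise some function of bounded variation is superdiffusive.
\item[(ii)] Let $\phi$ be Lipschitz and put $\beta=\int_0^1(\phi(x)-\phi(0))\frac{dx}x$. If $\beta=0$ or $\sum_{m\ge2}P_m/\log^3m<\infty$, then $\phi$ satisfies the CLT. Otherwise $\phi$ is superdiffusive.
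\end{itemize}
In the cases where the CLT is asserted, $s>0$ unless $\phi$ is a.e.\ constant.
\end{theorem}

\begin{proof}
In this proof constants may depend on $\PP$. From $q\,\PP_0(m_1>j)=P_j-P_{j+1}$ we get
\begin{equation}\label{q:kac}
P_j=q\,\EE_0(m_1-j)^+.
\end{equation}

(i) Put $D(n)=\EE_0(m_1^2;\,m_1\le n)$. By \eqref{q:kac}, $\sum_{j<n}P_j\asymp\EE_0(m_1\min\{m_1,n\})$. This lies between $D(n)$ and $D(n)+\sum_{i\ge0}2^{-i}D(2^{i+1}n)$. So the condition in (i) is equivalent to $D(n)=O(\log n)$.

Assume that it holds. Split the range $m_1\le\tau$ dyadically, and the range $m_1>\tau$ at the points where $2m_1=(2\tau)^{2^i}$. This gives, uniformly in $\tau>1$,
\[\EE_0v(m_1,\tau)\le C\sum_{1\le2^i\le2\tau}\frac{2^i}{\tau}+C\sum_{i\ge0}4^{-i}\le C.\]
A function of bounded variation equals $\phi(0+)+\int_{(0,1)}1_{(t,1]}\,d\phi(t)$ almost everywhere. By \eqref{q:upper} and Minkowski's inequality, $\EE_0\max_{j\le m_1}V_j(\phi)\le C(\bigvee\phi)^2$. Proposition~\ref{p:criterion}(i) applies.

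Conversely, suppose that no function of bounded variation is superdiffusive. Then $\EE_0V_{m_1}(\phi)<\infty$ for all such $\phi$. The square root of this quantity is the supremum over $n$ of the continuous seminorms $\EE_0(V_{m_1}(\phi);m_1\le n)^{1/2}$. By the uniform boundedness principle it is at most $C\|\phi\|_{BV}$. Now \eqref{q:lower} gives $D(\tau^4)-D(\tau^2)\le C\log\tau$ for $\tau\ge\tau_0$. Summing over $\tau=\tau_0^{2^i}$ yields $D(n)=O(\log n)$.

(ii) We have $\phi=\phi(0)+\int_0^1\phi'(t)1_{(t,1]}\,dt$ and $\int_0^1\phi'(t)\log(1/t)\,dt=\beta$. Integrating the first estimate of Lemma~\ref{l:wald} over $t$ gives
\[\Big\|\Phi_m-m\phi(0)-\frac{\beta}{\log2}N_m\Big\|_2\le C\|\phi'\|_\infty\sqrt m .\]
If $\beta=0$, then $V_m(\phi)=O(m)$, and $\EE_0m_1<\infty$. If $\beta\ne0$, then Lemma~\ref{l:N} gives $V_m(\phi)\asymp\beta^2m^2/\log^3m$ for large $m$. By \eqref{q:kac}, $\EE_0(m_1^2/\log^3(2m_1))$ is finite if and only if $\sum P_m/\log^3m$ converges. Proposition~\ref{p:criterion} finishes the proof.
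\end{proof}

\section{The natural extension}
On $\Omega\times[0,1]\times[0,\infty)$ define
\[\hat R(\omega,x,y)=(\sigma\omega,\gamma^{-1}x,\gamma^*y),\]
where $\gamma=\gamma_{\omega_1,k}$ is the branch whose cylinder contains $x$. By \eqref{q:kernel} and Proposition~\ref{p:fibre}, $\hat R$ carries the planar measure
\[d\hat\mu_\omega=e_y(x)\,dx\,d\nu_\omega(y)\]
to $\hat\mu_{\sigma\omega}$. So for a coin with $P_m\to0$, the measure $\hat\mu=\int\delta_\omega\otimes\hat\mu_\omega\,d\PP$ is invariant and projects to $\mu$. The intervals $M^*[0,1]$ may overlap, and we first describe how.

\subsection{Branches as words}
Fix $\omega$. Define $J_j\in\{\mathrm{Id},J\}$ for $j\in\mathbb Z$ by $J_0=\mathrm{Id}$ and $J_j=J_{j-1}J^{1-\omega_j}$. Put $u_j=J_jBJ_j$ and $\bar u_j=J_jAJ_j$. Since $JAJ=B$, we have $\{u_j,\bar u_j\}=\{A,B\}$, and $u_j\ne u_{j-1}$ exactly when $\omega_j=0$. From $J_{j-1}\gamma_{\omega_j,k}J_j=u_{j-1}\bar u_j^{\,k-1}$ we obtain, for $M\in\BB_n^{n'}$,
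\begin{equation}\label{q:word}
J_nMJ_{n'}=u_nW(M),\qquad W(M)=\bar u_{n+1}^{\,k_{n+1}-1}u_{n+1}\cdots\bar u_{n'-1}^{\,k_{n'-1}-1}u_{n'-1}\,\bar u_{n'}^{\,k_{n'}-1}.
\end{equation}

Let a word in $A$ and $B$ act, from left to right, on an integer {\bf counter}. A letter moves the counter from $j$ to $j+1$ if it equals $u_{j+1}$, and otherwise leaves it at $j$. Each word acts as a non-decreasing map of $\mathbb Z$. By \eqref{q:word}, $M\mapsto W(M)$ is a bijection from $\BB_n^{n'}$ onto the set of words that move the counter from $n$ to $n'-1$.

\begin{lemma}\label{l:mult}
Every point lies in at most $n$ of the intervals $M^*(0,1)$, $M\in\BB_0^n$. If $\omega$ has period $\ell$, every point lies in at most $2\ell$ of them.
\end{lemma}

\begin{proof}
We have $M^*(0,1)=(AM)^*(0,\infty)=J_n(ABW(M))^*(0,\infty)$. The intervals $A(0,\infty)$ and $B(0,\infty)$ are disjoint, and transposition reverses a word and exchanges its letters. So two of our intervals meet only if one of the two words $ABW(M)$ is a suffix of the other.

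Suppose that $s+1$ intervals have a common point. Let $ABW_0$ be the longest and $ABW_s$ the shortest of the corresponding words. Two occurrences of $AB$ cannot overlap, so $W_0=XW_s$, where $X$ contains $s$ disjoint copies of $AB$. Each copy advances the counter. Hence $X$ moves it from $0$ to some $j\ge s$, and $W_s$ moves both $0$ and $j$ to $n-1$. This gives $s\le n-1$. If $\omega$ has period $\ell$, then $(u_j)$ has period $2\ell$, and $W_s$ moves $2\ell$ to $n-1+2\ell$. Monotonicity then forces $j<2\ell$.
\end{proof}

\begin{lemma}\label{l:modulus}
Let $\omega\in\Omega^*$, $n\ge1$ and $\omega_{-n}=0$, and let $z$ be the number of zeros among $\omega_{-n+1},\dots,\omega_0$. Every interval $I$ with $\lambda(I)\ge2^{1-z}$ satisfies $\nu_\omega(I)\le12n\lambda(I)$. If $\omega$ has period $\ell$, then $\nu_\omega\le24\ell\,\lambda$.
\end{lemma}

\begin{proof}
The measure $\nu_\omega$ is the sum over $M\in\BB_{-n}^0$ of the images of $p_M\nu_{\sigma^{-n}\omega}$ under $M^*$, and $\nu_{\sigma^{-n}\omega}$ is carried by $[0,1]$. Since $M(0)\le1$ we have $\mathsf b\le\mathsf d$. So on $[0,1]$,
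\[p_M\le\frac2{\mathsf d^2}\le\frac4{\mathsf d(\mathsf b+\mathsf d)}=4\lambda(M^*[0,1]).\]
By Lemma~\ref{l:contract}, the intervals $M^*[0,1]$ that meet $I$ lie in an interval of length $3\lambda(I)$. Now apply Lemma~\ref{l:mult}, and in the periodic case let $n\to\infty$.
\end{proof}

\subsection{Invertibility}

\begin{theorem}\label{t:natext}
Let $\PP$ be a coin with $P_m\to0$. Then $\hat\mu$ is the only $\hat R$-invariant probability measure that projects to $\mu$, and $(\hat R,\hat\mu)$ is the natural extension of $(R,\mu)$.
\end{theorem}

\begin{proof}
Take any such measure, and form the stationary process $\zeta_n=(\sigma^n\omega,x_n,y_n)$, $n\in\mathbb Z$, with this marginal and with $\zeta_{n+1}=\hat R\zeta_n$. Let $k_n$ be the digit of step $n$, and let $M_n\in\BB_{-n}^0$ be the branch with digits $k_{-n+1},\dots,k_0$. If $\omega_{-n}=0$, then $y_0\in M_n^*[0,1]$. By Lemma~\ref{l:contract}, $y_0$ is therefore determined by $\omega$ and the past digits. So the process is a function of $(\sigma^n\omega,x_n)_{n\in\mathbb Z}$, which is the abstract natural extension of $(R,\mu)$. This proves uniqueness. It remains to show that $\zeta_0$ determines $\zeta_{-1}$, or equivalently $k_0$.

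Let $\pi_j$ be the conditional probability, given $\zeta_j$, of the value that $k_j$ actually takes. For $j\le0$, knowing $\zeta_j$ is the same as knowing $\zeta_0,k_{j+1},\dots,k_0$. So the conditional probability of the actual string $k_{-n+1},\dots,k_0$ given $\zeta_0$ is $\Pi_n=\pi_{-n+1}\cdots\pi_0$.

Outside an event of probability $P_{n+1}$ there is an $n'\in[n,2n]$ with $\omega_{-n'}=0$. Then $y_0\in M_{n'}^*[0,1]$. By Lemma~\ref{l:mult} a point lies in at most $2n'$ such closed intervals, which leaves at most $4n$ possible strings. Hence $\Pi_n<n^{-2}$ has probability at most $P_{n+1}+4/n$. By stationarity,
\[E\min\{-\log\pi_0,1\}\le E\min\{-\tfrac1n\log\Pi_n,1\}\longrightarrow0.\]
So $\pi_0=1$ almost surely.
\end{proof}

\subsection{Singularity}
The next theorem concerns individual sequences and involves no coin.

\begin{theorem}\label{t:sing}
Let $\omega\in\Omega^*$. If $(\omega_0,\omega_{-1},\omega_{-2},\dots)$ is eventually periodic, then $\nu_\omega$ is absolutely continuous. Otherwise $\nu_\omega$ is singular with respect to Lebesgue measure.
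\end{theorem}

\begin{proof}
The operators $Q_i$ preserve absolute continuity and singularity, because the maps $\gamma_{i,k}^*$ are diffeomorphisms onto their images. So the first claim follows from Lemma~\ref{l:modulus}.

Assume from now on that the past of $\omega$ is not eventually periodic. Let $d\kappa=dy/(1+y)$. By \eqref{q:pM},
\begin{equation}\label{q:kappa}
\kappa(M^*E)=\int_Ep_M\,d\kappa,\qquad\text{so}\qquad\sum_{M\in\BB_n^{n'}}\kappa(M^*E)=\kappa(E).
\end{equation}
Let $Y_n\subseteq[0,r(\sigma^n\omega)+1]$ be the set where the absolutely continuous part of $\nu_{\sigma^n\omega}$ has positive density. Up to null sets, $Y_{n'}=\bigcup_{M\in\BB_n^{n'}}M^*Y_n$. Hence $\kappa(Y_n)$ is non-increasing in $n$. It is at most $\log2$, since $Y_n\subseteq[0,1]$ whenever $\omega_n=0$. Suppose that $\alpha=\kappa(Y_0)>0$. We will reach a contradiction.

\smallskip
\emph{Step 1: the runs are bounded.} Suppose that $\omega_n=\omega_{n+m+1}=0$, with $m$ ones in between and $n+m<0$. The measure $\chi=Q_1^m(\kappa|_{[0,1]})$ has density $\sum_{M\in\BB_n^{n+m}}1_{M^*[0,1]}$ with respect to $\kappa$, so $\chi\ge\kappa|_{Y_{n+m}}$. Since $\int_0^1e_y(x)\,d\kappa(y)=1/(1+x)\le1$ and $e_y(1)=1/(1+y)$, equation \eqref{q:Q} and Lemma~\ref{l:renyi} give
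\[\int\frac{d\chi(y)}{1+y}\le\LL_1^m1(1)\le\frac C{\log(m+2)}.\]
The following Gauss step sends $[K,\infty)$ into $[0,1/K]$. Therefore
\[\alpha\le\kappa(Y_{n+m+1})\le\kappa(Y_{n+m}\cap[0,K])+\frac1K\le\frac{C(1+K)}{\log(m+2)}+\frac1K.\]
Taking $K=2/\alpha$ bounds $m$. So there is an $L$ with $r(\sigma^n\omega)+1\le L$ for all $n\le0$.

\smallskip
\emph{Step 2: two nearby sets overlap.} Choose an integer $G$ with $G\alpha\ge\kappa([0,L])+1$. Among any $2G$ consecutive negative times, at least $G$ have the same letter $u_n$. The corresponding sets $Y_n$ lie in $[0,L]$ and have measure at least $\alpha$. By Bonferroni's inequality two of them meet in measure at least $G^{-2}$. So there are arbitrarily negative $n$ such that, for some $1\le g\le2G$,
\[u_n=u_{n+g}\qquad\text{and}\qquad\kappa(E)\ge G^{-2},\quad\text{where }E=Y_n\cap Y_{n+g}.\]

\smallskip
\emph{Step 3: two counters merge.} Fix $n'\le0$. For each $g'\ge1$ there are infinitely many $i<0$ with $u_i\ne u_{i+g'}$, since the past of $\omega$ is not eventually periodic. So we can take $n$ in Step 2 so negative that the indices
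\[i_0=n,\qquad i_s=\min\{i>i_{s-1}:u_i\ne u_{i+g-s+1}\}\quad(1\le s\le g)\]
satisfy $i_g<n'$. Let $\mathcal S$ be the set of $M\in\BB_n^{n'}$ with $k_{i_1}=\dots=k_{i_g}=1$. For $y\le L$ both $p_{\gamma_{0,1}}(y)=\frac1{y+2}$ and $p_{\gamma_{1,1}}(y)=\frac{y+1}{y+2}$ are at least $\frac1{L+2}$. The images of a point of $Y_n$ under transposed branches stay in $[0,L]$ up to time $0$. Hence
\begin{equation}\label{q:S}
\sum_{M\in\mathcal S}p_M\ge(L+2)^{-2G}\quad\text{on }E.
\end{equation}

Let $M\in\mathcal S$, and apply $W(M)$ to two counters that start at $n$ and $n+g$. The factor $\bar u_i^{\,k_i-1}u_i$ moves the lower counter from $i-1$ to $i$. If $i_{s-1}<i<i_s$, both counters wait for the same letter and both advance by one. If $i=i_s$, the factor is the single letter $u_i$ and only the lower counter advances. So the counters agree from the index $i_g$ onwards, and $W(M)$ also moves $n+g$ to $n'-1$.

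It follows that $W(M)=W(\tilde M)$ for some $\tilde M\in\BB_{n+g}^{n'}$. As $u_n=u_{n+g}$, we have $J_n=J_{n+g}$, and \eqref{q:word} gives $\tilde M=M$. Write also $M=M_1M_2$ with $M_1\in\BB_n^{n+g}$ and $M_2\in\BB_{n+g}^{n'}$. Then $M_2\ne\tilde M$, because $M_1\ne\mathrm{Id}$, and up to null sets
\begin{equation}\label{q:two}
M^*E\subseteq\tilde M^*Y_{n+g}\cap M_2^*Y_{n+g}.
\end{equation}

\smallskip
\emph{Step 4: measure is lost.} Consider
\[\Psi=\sum_{M\in\BB_n^{n'}}1_{M^*Y_n}\ \ge\sum_{M\in\BB_{n+g}^{n'}}1_{M^*Y_{n+g}}\quad\text{a.e.}\]
By \eqref{q:two}, $\Psi\ge2$ a.e.\ on $M^*E$ for each $M\in\mathcal S$. Using \eqref{q:kappa} and \eqref{q:S},
\begin{align*}
\kappa(Y_n)-\kappa(Y_{n'})&=\int(\Psi-1_{\Psi>0})\,d\kappa\ \ge\ \frac12\int_{\Psi\ge2}\Psi\,d\kappa\\
&\ge\frac12\sum_{M\in\mathcal S}\kappa(M^*E)\ \ge\ \frac1{2G^2(L+2)^{2G}}.
\end{align*}
The right side does not depend on $n'$. Repeating the argument with $n$ in place of $n'$ makes $\kappa(Y_n)$ arbitrarily large, which contradicts $\kappa(Y_n)\le\log2$. So $\alpha=0$.
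\end{proof}

\begin{cor}\label{c:dichotomy}
Let $\PP$ be an ergodic coin with $P_m\to0$.
\begin{itemize}
\item[(i)] If $\PP$ is carried by a periodic orbit, then $\hat\mu_\omega$ is a constant multiple of $(1+xy)^{-2}dx\,dy$ restricted to a set $[0,1]\times Y_\omega$.
\item[(ii)] Otherwise, and in particular for independent tosses with $0<p<1$, the measure $\nu_\omega$ is singular for a.e.\ $\omega$. No $\hat R$-invariant probability measure that projects to $\PP$ is then absolutely continuous with respect to $\PP\otimes\lambda\otimes\lambda$.
\end{itemize}
In both cases, for a.e.\ $\omega$ there is a $C_\omega$ such that $\nu_\omega(I)\le C_\omega\lambda(I)\log(1/\lambda(I))$ for all intervals with $\lambda(I)\le\frac12$. In particular $\nu_\omega$ has Hausdorff dimension $1$.
\end{cor}

\begin{proof}
(i) Let $\rho_\omega=d\nu_\omega/d\kappa$ and $Y_\omega=\{\rho_\omega>0\}$. By \eqref{q:kappa}, $\kappa(Y_{\sigma^n\omega})$ is non-increasing in $n$. It is also periodic, hence constant, so the sets $\gamma_{\omega_1,k}^*Y_\omega$ are essentially disjoint. Therefore $\rho_{\sigma\omega}(\gamma_{\omega_1,k}^*y)=\rho_\omega(y)$ for a.e.\ $y\in Y_\omega$. Thus $\rho$ is $\hat R$-invariant, and it is $\hat\mu$-a.e.\ constant because the natural extension of an ergodic system is ergodic.

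(ii) If with positive probability the past of $\omega$ had eventual period $g$, the ergodic theorem would give $\PP(\omega_0\ne\omega_g)=0$. So Theorem~\ref{t:sing} gives singularity almost surely. An absolutely continuous invariant measure would project to $\mu$ by Theorem~\ref{t:exist}, and so would equal $\hat\mu$ by Theorem~\ref{t:natext}.

Finally, zeros have positive frequency in the past of a.e.\ $\omega$. So Lemma~\ref{l:modulus} can be applied with $n\le C_\omega\log(1/\lambda(I))$.
\end{proof}

\section{Further Questions and Comments}
The conditions in Theorems~\ref{t:reg} and \ref{t:clt} are all different. Take independent block lengths, with $\PP_0(m_1=m)$ proportional to $(\log m)^b/m^3$ for $m\ge2$. By \eqref{q:kac}, $P_m$ is of order $(\log m)^b/m$. An invariant density exists for every real $b$, and it has bounded variation exactly when $b<0$. The CLT holds for all observables of bounded variation exactly when $b\le0$, and for all Lipschitz observables exactly when $b<2$.

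Our limit theorem is quenched and uses a centring that depends on $\omega$. The Central Limit Theorem and the Large Deviation Principle in \cite{KKV17} are averaged over $\omega$. For a general coin such averaged statements also involve the fluctuations of the coin itself, and we have not studied them. Nor have we identified the limit laws in the superdiffusive case.

For independent tosses, Corollary~\ref{c:dichotomy} shows that $\nu_\omega$ is singular but misses having a bounded density by at most a logarithmic factor. What is its exact gauge function? Heuristically the counters of Section 5 then behave like coalescing random walks, which suggests that the typical loss is the square root of this logarithm. We do not have a proof of this.

\end{document}
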